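\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Resonance Poles on All Riemann Sheets Extracted with Optimal Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Motivated by resonances which the regularization method cannot reach at any order, we construct a pole-extraction method that assumes only analyticity and works directly on partial-wave data with errors. A closed formula turns any set of T-matrix elements into one positive function on the multi-sheeted energy surface, for any number of two-body thresholds. We prove that, for sufficiently accurate data, its deep minima correspond one-to-one to the poles, whose number need not be known. For every such choice of energies and error bars, the error of the pole position is, up to a constant factor, the smallest that any method can guarantee. For $J$ equally spaced points with independent errors it is of order $J^{-\omega/2}$, where $\omega$ is the harmonic measure of the data segment at the pole.
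\end{abstract}

\maketitle

\paragraph*{Introduction.}
A resonance is identified by a pole of the scattering matrix, but a partial-wave analysis delivers only finitely many values at real energies, each with an error. Ceci, Stahov, \v{S}varc, Watson and Zauner \cite{Cec06} found that the speed plot \cite{Hoe93} assigns different poles to the same resonance in different reactions. They traced this anomaly to the neglected background and introduced the regularization method, of which the speed plot is the first order. That method needs high derivatives of an exact amplitude, and it converges only to a pole that is the singularity nearest to the expansion point.

Later methods remove some of these restrictions. Pad\'e sequences with a fixed denominator degree \cite{Mas13} have a convergence theorem, which requires exact derivatives and the number of poles in a disc free of branch points. Diagonal approximants and continued fractions \cite{Tri17} need no pole count. However, diagonal Pad\'e approximants may fail to converge uniformly \cite{Lub03}, and noise gives them spurious poles \cite{Der26}. The Laurent--Pietarinen fit \cite{Sva13} accommodates thresholds and several channels, but we know of no error bound for it. Uniformized Mittag-Leffler expansions reach every sheet for up to three channels \cite{Yam22}. Nevanlinna--Pick interpolation gives rigorous enclosures once the range of the continued function is postulated \cite{Sal25}. Convergence results in plane domains are available for noisy samples along a half-line \cite{DeM14} and for the poles of accurate rational approximants \cite{Sha26}.

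In this Letter we give a method that finds the poles on all sheets from data with errors, creates no spurious ones, and attains the best possible order of accuracy. To our knowledge these properties have not been established together before. The central result is that an amplitude with an unknown number of poles can be continued as accurately as a function with no poles at all. It is contained in statements (A)--(E) below.

Several ingredients are old. Stabilized continuation under a prescribed bound, including functions with poles, goes back to Miller \cite{Mil70} and to the work reviewed in Ref.~\cite{Ciu75}. Fitting a numerator and a denominator linearly is due to Levy \cite{Lev59}, and optimal linear extrapolation to Golomb and Weinberger \cite{Gol59}. Locating parameters by the extrema of a quadratic form is familiar from spectral estimation \cite{Cap69}, and a different pole indicator was proposed in Ref.~\cite{Den26}. Power laws for the continuation of pole-free functions in plane domains are discussed in Ref.~\cite{Tre20}.

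\paragraph*{The Core of the Approach.}
Let $\Omega$ be a simply connected domain of the energy variable $z$, mapped onto the unit disc by $w(z)$. Left-hand cuts and all other singularities that we do not resolve stay outside $\Omega$. Inside there are $n$ distinct square-root branch points, real or complex, with images $w_1,\dots,w_n$. In place of the channel momenta we use
\begin{equation}
\kappa_l=\sqrt{\frac{w-w_l}{1-\bar w_l w}},\qquad l=1,\dots,n .
\end{equation}
A point $p$ of the Riemann surface $X$ is a value of $w$ together with a sign for each $\kappa_l$, so $X$ has $2^n$ sheets. Distances on $X$ are measured in a local coordinate, which is $z$, or $\kappa_l$ at a threshold.

Separating parts even and odd in each $\kappa_l$, we write any analytic function on $X$ as $f=\sum_A\kappa_Af_A(w)$. Here $A$ runs over the subsets of $\{1,\dots,n\}$ and $\kappa_A=\prod_{l\in A}\kappa_l$. Let $\|f\|^2$ be the limit, as $|w|\to1$, of the mean of $|f|^2$ over $\arg w$ and over the sheets. Since $|\kappa_l|\to1$, the functions $\kappa_Aw^i$ with $i\ge0$ form an orthonormal basis of the resulting Hardy space $\mathcal H$. Its reproducing kernel is therefore
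\begin{equation}\label{eq:kernel}
k(p,q)=\frac{\prod_{l=1}^n\bigl[1+\kappa_l(p)\overline{\kappa_l(q)}\,\bigr]}{1-w(p)\overline{w(q)}} ,
\end{equation}
and no uniformization of $X$ is needed. We have $|f(p)|^2\le k(p,p)\|f\|^2$ and $\|gf\|\le\sup|g|\,\|f\|$ for bounded analytic $g$.

Let $T_1,\dots,T_m$ be the measured T-matrix elements, with the known phase-space normalization divided out. A single element is enough. The data lie in a compact set $E\subset X$ free of poles, and poles are sought in a compact region $Y\subset X$, which may cover any of the sheets. We assume that
\begin{equation}\label{eq:class}
T_a=\frac{F_a}{F_0},\qquad \sup_X\sum_{a=0}^m|F_a|^2<1,
\end{equation}
where $F_0,\dots,F_m$ are analytic on $X$ and have no common zero in $Y\cup E$. This holds whenever the $T_a$ are meromorphic over a slightly larger disc. Indeed, the Weierstrass theorem for open Riemann surfaces \cite{For81} supplies an analytic $F_0$ with exactly the required zeros, and the bound is a matter of scaling. The method never uses $F=(F_0,\dots,F_m)$. The poles in $Y$ are the zeros of $F_0$, and we take them to be simple and interior to $Y$. A pole $\mu$ \emph{appears} in process $a$ if $F_a(\mu)\ne0$.

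The $j$th datum belongs to a process $a_j$ and a point $p_j\in E$. Its value is
\begin{equation}
t_j=T_{a_j}(p_j)+\xi_j ,
\end{equation}
with an unknown error $\xi_j$ and an error bar $\sigma_j>0$. We put $\Sigma=\mathrm{diag}(\sigma_j^2)$ and $k_E=\max_Ek(p,p)$. Below, $C$ and $c$ are positive constants that may depend on $X$, $E$, $Y$ and $F$. They do not depend on the number or positions of the data, on their error bars, or on the weights given to them.

\paragraph*{The Anomaly Reappears.}
At order $N$, the regularization method \cite{Cec06} fits a parabola in the real energy $x$ to $|N!/T^{(N)}(x)|^{2/(N+1)}$. By the Cauchy--Hadamard formula, the lower limit of this quantity as $N\to\infty$ is the squared distance from $x$ to the nearest singularity. A pole that is never the nearest one leaves no trace in the limit.

This happens to $N(1535)$ in the amplitudes of Ref.~\cite{Cec06}. Analytic continuation of that model gives $S_{11}$ poles at $1517-95i$ and $1642-101.5i$~MeV, and the $\eta N$ threshold is near $1487$~MeV. The threshold is closer than the first pole for $x<1652$~MeV, and the second pole is closer for $x>1585$~MeV. These two ranges cover the real axis. The reported width of $146$~MeV, against the true $190$~MeV, therefore cannot be repaired by passing to the high-order limit.

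\paragraph*{Extraction Method One: The Pole Plot.}
Regularization removes one pole by multiplying $T$ with $\mu-z$. We allow every analytic factor $u_0$ that makes all the products $u_0T_a$ regular, as far as the data can tell. We then ask how large such a factor can be at a given point. At a pole it must be small.

Define the matrix $K$ and the vectors $s$ and $v$ by
\begin{align}
K_{ij}&=\delta_{a_ia_j}k(p_i,p_j),\nonumber\\
s_j&=\delta_{aa_j}k(p_j,p),\qquad v_j=t_jk(p_j,p).
\end{align}
Let $W\ge0$ be a Hermitian weight matrix that does not connect different processes. The basic choice is $W=\Sigma^{-1}$. For a data vector $y$ we set
\begin{equation}
|y|_W^2=y^\dagger Vy,\qquad V_{ij}=W_{ij}K_{ji}.
\end{equation}
Write $fy$ for the vector with entries $f(p_j)y_j$. Summing over an orthonormal basis shows that $|y|_W$ is the Hilbert--Schmidt norm of the map $f\mapsto W^{1/2}(fy)$ on $\mathcal H$. Hence
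\begin{equation}\label{eq:HS}
\|W^{1/2}(fy)\|\le\|f\|\,|y|_W,\quad |gy|_W\le\sup|g|\,|y|_W .
\end{equation}
The size of the errors is $\chi=|\xi|_W$. For $W=\Sigma^{-1}$ we have $\chi^2\le k_E\sum_j|\xi_j|^2/\sigma_j^2$.

A trial vector $u=(u_0,\dots,u_m)$ of functions in $\mathcal H$ has the mismatch $\Delta_j=u_{a_j}(p_j)-t_ju_0(p_j)$ and the cost
\begin{equation}
Q[u]=\|u\|^2+|\Delta|_W^2,\qquad \|u\|^2=\sum_{a=0}^m\|u_a\|^2 .
\end{equation}
The \emph{pole plot} is the function
\begin{equation}\label{eq:P}
P(p)=\max_{Q[u]\le1}|u_0(p)|^2 .
\end{equation}
It can be written in closed form. The linear map $L:u\mapsto\Delta$ has $LL^*=G$, with $G_{ij}=K_{ij}+t_i\bar t_jk(p_i,p_j)$. It sends the vector $\bigl(k(\cdot,p),0,\dots,0\bigr)$ to $-v$. The maximizer is proportional to $(1+L^*VL)^{-1}$ applied to this vector, and
$(1+L^*VL)^{-1}=1-L^*(1+VG)^{-1}VL$. It follows that
\begin{align}
P(p)&=k(p,p)-v^\dagger(1+VG)^{-1}Vv,\label{eq:closed}\\
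\hat T_a(p)&=s^\dagger(1+VG)^{-1}Vv\,/\,P(p),\label{eq:That}
\end{align}
where $\hat T_a(p)$ is the ratio $u_a(p)/u_0(p)$ for the maximizer. One matrix inversion, of the size of the data set, serves all points on all sheets.

We compare with the simpler problem of continuing a function without poles. For $h\in\mathcal H$ let $\mathbf h$ be the vector with entries $\delta_{aa_j}h(p_j)$, and put
\begin{equation}\label{eq:e}
e_a(p;W)=\max\bigl\{|h(p)|:\ \|h\|^2+\mathbf h^\dagger W\mathbf h\le1\bigr\}.
\end{equation}
For $W=\Sigma^{-1}$ we write $e_a(p)$, and the same algebra gives
\begin{equation}\label{eq:eclosed}
e_a(p)^2=k(p,p)-s^\dagger(K+\Sigma)^{-1}s .
\end{equation}
This is the usual error of optimal linear extrapolation. It depends on the energies and error bars, but not on the measured values.

The true vector $F$ is itself a trial vector. Its mismatch is $-F_0\xi$, so Eqs.~(\ref{eq:class}) and (\ref{eq:HS}) give $Q[F]\le1+\chi^2$. This bounds $P$ from below.

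For an upper bound, take any $u$ with $Q[u]\le1$ and form
\begin{equation}
h=F_0u_a-F_au_0 .
\end{equation}
This function has no poles, however many the amplitude has. The Schwarz inequality at each point gives $\|h\|\le\|u\|$. At the data points of process $a$,
\begin{equation}
h(p_j)=F_0(p_j)\Delta_j+F_0(p_j)u_0(p_j)\xi_j ,
\end{equation}
so $\|W^{1/2}\mathbf h\|\le|\Delta|_W+\chi\|u\|$ by Eq.~(\ref{eq:HS}). The triangle inequality then gives $\|h\|^2+\mathbf h^\dagger W\mathbf h\le(1+\chi)^2$, and hence
\begin{equation}\label{eq:hbound}
|h(p)|\le(1+\chi)\,e_a(p;W).
\end{equation}
Since $F_au_0=F_0u_a-h$ and $|u_a(p)|^2\le k(p,p)$, we obtain the basic result.

\textbf{(A)} \emph{For all data, all weights and all $p\in X$,}
\begin{align}
P(p)&\ge\frac{|F_0(p)|^2}{1+\chi^2},\label{eq:lower}\\
|F_a(p)|\sqrt{P(p)}&\le|F_0(p)|\sqrt{k(p,p)}\nonumber\\
&\quad+(1+\chi)\,e_a(p;W).\label{eq:upper}
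\end{align}

The first inequality keeps $P$ away from zero where there is no pole. The second forces it down at every pole. It remains to show that each pole produces exactly one minimum.

Suppose that $\chi\le\chi_0$, and that $e_a(p;W)\le\tau$ for all $a$ and all $p\in Y$. Constants may now depend on $\chi_0$ as well. Let $\Psi=(\psi_1,\psi_2,\dots)$ collect the zeroth components of a basis orthonormal with respect to $Q$. Then $\Psi$ is analytic and $P=\|\Psi\|^2\le k(p,p)$. By Cauchy's estimates, $\Psi'$ and $\Psi''$ are bounded near each pole $\mu$, independently of the data.

Equation~(\ref{eq:upper}) gives $\|\Psi(\mu)\|\le C\tau$. Expanding $F$ in the same basis gives $|F_0'(\mu)|\le\sqrt{1+\chi^2}\,\|\Psi'(\mu)\|$, so $\|\Psi'(\mu)\|\ge c$. The second derivative of $P$ in any direction is at least
\begin{equation}
2\|\Psi'\|^2-2\|\Psi''\|\,\|\Psi\| .
\end{equation}
For small $\tau$ this is positive on a disc around $\mu$ of fixed radius $\rho_0$, and $P$ is strictly convex there. On the rims of these discs, and on the rest of $Y$, Eq.~(\ref{eq:lower}) gives $P\ge c>\tau$. At the centers, $P(\mu)\le C\tau^2\le\tau$. Each disc therefore contains exactly one local minimum $\hat\mu$, and $P(\hat\mu)\le P(\mu)$. Applying Eq.~(\ref{eq:lower}) at $\hat\mu$ and Eq.~(\ref{eq:upper}) at $\mu$ completes the proof of the following.

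\textbf{(B)} \emph{If $\tau$ is below a positive constant, the local minima of $P$ inside $Y$ with $P\le\tau$ correspond one-to-one to the poles in $Y$. For every process $a$ in which the pole $\mu$ appears,}
\begin{align}
|F_0(\hat\mu)|&\le(1+\chi)^2\,\frac{e_a(\mu;W)}{|F_a(\mu)|},\nonumber\\
|\hat\mu-\mu|&\le C\,e_a(\mu;W).\label{eq:poleerror}
\end{align}

The position $\hat\mu$ is common to all reactions, so the multichannel anomaly is absent at any accuracy. Its error is governed by the best of the processes in which the pole appears.

Residues follow from Eq.~(\ref{eq:That}). For the maximizer, $\hat T_a-T_a=h/(F_0u_0)$ at $p$, and Eqs.~(\ref{eq:hbound}) and (\ref{eq:lower}) give
\begin{equation}
|\hat T_a(p)-T_a(p)|\le(1+\chi)^2\,\frac{e_a(p;W)}{|F_0(p)|^2}.
\end{equation}
Integrate $\hat T_a$ over a circle around $\hat\mu$ of radius $\rho$, with $2|\hat\mu-\mu|\le\rho\le\rho_0/2$. On it $|F_0|\ge c\rho$. The residue is thus obtained with an error of at most $C/\rho$ times the maximum of $e_a(\cdot\,;W)$ on the circle.

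\paragraph*{Extraction Method Two: Reweighting.}
With $W=\Sigma^{-1}$, statement (B) covers errors with bounded $\sum_j|\xi_j|^2/\sigma_j^2$, however they are correlated. For statistical errors this sum grows with the number of points, and the gain from averaging would be lost. Two passes with other weights recover it in full.

Let the $\xi_j$ be independent, with zero mean and $\langle|\xi_j|^2\rangle\le\sigma_j^2$. In this section $\tau$ is the maximum of $e_a(p)$ over all $a$ and all $p\in Y$. The first pass uses
\begin{equation}
W_1=\frac{\Sigma^{-1}-(K+\Sigma)^{-1}}{d},\quad d=1+\mathrm{tr}\,K(K+\Sigma)^{-1}.
\end{equation}
Since $\mathrm{tr}\,W_1\Sigma<1$, we have $\langle|\xi|_{W_1}^2\rangle\le k_E$. Let $B_a$ be the positive operator on $\mathcal H$ with quadratic form $\mathbf h^\dagger\Sigma^{-1}\mathbf h$. Then $\mathbf h^\dagger W_1\mathbf h$ is the quadratic form of $B_a^2(1+B_a)^{-1}/d$. From $1+b^2/(1+b)\ge\frac34(1+b)$ for $b\ge0$ we get
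\begin{equation}\label{eq:first}
e_a(p;W_1)\le2\sqrt d\,e_a(p).
\end{equation}
We apply (B) at the level $2\sqrt d\,\tau$. Whenever $|\xi|_{W_1}\le C$ and this level is small, it finds each pole $\mu$ at a point $p_0$ with
\begin{equation}\label{eq:p0}
|p_0-\mu|\le C\sqrt d\,e_a(\mu).
\end{equation}

The second pass removes the factor $\sqrt d$. Choose a process $a$ in which the pole appears. The row vector $\lambda(p)=s^\dagger(K+\Sigma)^{-1}$ is analytic in $p$. By direct expansion and Eq.~(\ref{eq:eclosed}),
\begin{equation}\label{eq:split}
\sup_{\|h\|\le1}|h(p)-\lambda(p)\mathbf h|^2+\sum_j\sigma_j^2|\lambda_j(p)|^2=e_a(p)^2 .
\end{equation}
We repeat the pole plot with
\begin{equation}
W_2=W_1+\frac{\lambda(p_0)^\dagger\lambda(p_0)}{e_a(p_0)^2}
\end{equation}
and take the minimum next to $p_0$. These weights depend on the data, which is allowed because (A) and (B) hold for every $W$.

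First we bound $e_a(\mu;W_2)$. Every function admitted in the definition of $e_a(p)$ is bounded by $\tau$ on $Y$, so its derivative near $\mu$ is at most $C\tau$. With Eq.~(\ref{eq:p0}) this gives $|e_a(p_0)-e_a(\mu)|\le C\sqrt d\,\tau\,e_a(\mu)$. For small $d\tau$, the two values agree within a factor of two.

Now let $\|h\|^2+\mathbf h^\dagger W_2\mathbf h\le1$. Equation~(\ref{eq:split}) gives $|h(p_0)|\le2e_a(p_0)$. Since $W_2\ge W_1$, Eq.~(\ref{eq:first}) gives $|h'|\le C\sqrt d\,\tau$ near $\mu$. Therefore
\begin{equation}\label{eq:second}
e_a(\mu;W_2)\le2e_a(p_0)+Cd\tau\,e_a(\mu)\le Ce_a(\mu).
\end{equation}

Next we bound the errors. Let $\Xi(p)$ be the linear functional $f\mapsto\sum_j\lambda_j(p)\xi_jf(p_j)$ on $\mathcal H$. Then
\begin{equation}
|\xi|_{W_2}^2=|\xi|_{W_1}^2+\|\Xi(p_0)\|^2/e_a(p_0)^2 .
\end{equation}
Equation~(\ref{eq:split}) gives $\langle\|\Xi(p)\|^2\rangle\le k_Ee_a(p)^2$ at each fixed $p$. As $\Xi$ is analytic, Cauchy's formula bounds the expectation of $\sup\|\Xi'\|$, taken over a fixed small disc around $\mu$, by $C\tau$. By Markov's inequality, the bounds
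\begin{equation}
|\xi|_{W_1}\le C,\quad\|\Xi(\mu)\|\le Ce_a(\mu),\quad\sup\|\Xi'\|\le C\tau
\end{equation}
hold for all poles in $Y$ with any prescribed probability below one, if $C$ is large enough. Together with Eq.~(\ref{eq:p0}) they imply $\|\Xi(p_0)\|\le Ce_a(\mu)$, so $|\xi|_{W_2}\le C$. Statement (B) and Eq.~(\ref{eq:second}) now give the result.

\textbf{(C)} \emph{For each $\alpha>0$ there are constants $C_\alpha$ and $c_\alpha>0$ with the following property. If $d\tau\le c_\alpha$, then with probability at least $1-\alpha$ the first pass finds every pole in $Y$ and nothing else, and the second pass gives $|\hat\mu-\mu|\le C_\alpha e_a(\mu)$.}

\paragraph*{The Limit of Accuracy.}
We now show that no method does better. Two tools are needed.

The first replaces a function with $\|h\|\le1$ by a bounded one. Let $U(w)$ be $2^n$ times the Poisson integral of the boundary values of $\sum_A|h_A|^2$, and let $\tilde U$ be its harmonic conjugate. Then $|h|^2\le U\le2^n(1+|w|)/(1-|w|)$. The function $h^\flat=h\,e^{-(U+i\tilde U)/2}$ obeys
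\begin{equation}\label{eq:flat}
|h^\flat|\le\min(1,|h|)\ \text{on }X,\qquad|h^\flat|\ge c|h|\ \text{on }Y .
\end{equation}

The second is the Cauchy kernel of the surface,
\begin{equation}\label{eq:cauchy}
\varphi(p,q)=\frac1{w(q)-w(p)}\prod_{l=1}^n\frac{\kappa_l(p)+\kappa_l(q)}{2\kappa_l(q)} .
\end{equation}
The product cancels the poles on the other sheets, and $dw/\kappa_l$ is regular at a threshold. The only singularity of $\varphi(p,q)\,dw(q)$ is therefore a simple pole at $q=p$, with unit residue.

Let $\mu$ be a pole not lying at a threshold. Let $e_*$ be the smallest $e_a(\mu)$ among the processes in which it appears. For each of these processes take the maximizer $h$ in Eq.~(\ref{eq:e}) at $p=\mu$, with $W=\Sigma^{-1}$, and put $h_a=h^\flat/h^\flat(\mu)$. By Eq.~(\ref{eq:flat}),
\begin{equation}\label{eq:ha}
h_a(\mu)=1,\quad|h_a|\le\frac C{e_*},\quad\sum_{a_j=a}\frac{|h_a(p_j)|^2}{\sigma_j^2}\le\frac C{e_*^2}.
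\end{equation}
For the other processes put $h_a=0$. With $\varphi=\varphi(\cdot,\mu)$ and $\eta=\beta e_*$, where $\beta$ is a small constant, define
\begin{align}
\tilde F_0&=(1-\eta\varphi)F_0,\nonumber\\
\tilde F_a&=F_a-\eta\varphi\,\bigl[F_a-F_a(\mu)h_a\bigr].
\end{align}
In both lines $\varphi$ multiplies a function that vanishes at $\mu$. Thus $\tilde F$ is analytic, and the maximum principle gives $\sup|\tilde F-F|\le C\beta$. For small $\beta$, the new amplitude again satisfies our assumptions.

The zero of $\tilde F_0$ has moved from $\mu$ to the point $\tilde\mu$ where $\eta\varphi=1$, so $c\eta\le|\tilde\mu-\mu|\le C\eta$. There $\tilde F_a(\tilde\mu)=F_a(\mu)h_a(\tilde\mu)$. Equation~(\ref{eq:ha}) gives $|h_a(\tilde\mu)-1|\le C\beta$, so $\tilde\mu$ is a pole appearing in the same processes. The amplitudes differ by
\begin{equation}
\tilde T_a-T_a=\frac{\eta\varphi\,F_a(\mu)\,h_a}{(1-\eta\varphi)F_0}.
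\end{equation}
On $E$ the function $\varphi$ is bounded and the denominator stays away from zero. Hence, for small $\beta$,
\begin{equation}\label{eq:close}
\sum_j\frac{|\tilde T_{a_j}(p_j)-T_{a_j}(p_j)|^2}{\sigma_j^2}\le C\beta^2\le\frac12 .
\end{equation}

With bounded errors, the two amplitudes can therefore produce identical data. With circular complex Gaussian errors of variance $\sigma_j^2$, the sum in Eq.~(\ref{eq:close}) is the relative entropy of the two data distributions. By Pinsker's inequality their total variation distance is at most $1/2$, so the two error probabilities of any test between them add up to at least $1/2$ \cite{Tsy09}. An estimate closer than $|\tilde\mu-\mu|/2$ to the true pole would identify the amplitude. We have proved the following.

\textbf{(D)} \emph{For every choice of energies and error bars, every extraction method misplaces the pole of $T$ or of $\tilde T$ by at least $c\,e_*$. This happens for some errors with $\sum_j|\xi_j|^2/\sigma_j^2\le1$, and with probability at least $1/4$ for Gaussian errors.}

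Statements (B) and (C), applied to the best process, reach this limit up to a constant factor.

\paragraph*{The Rates.}
It remains to evaluate $e_a$. For exact data we have $\chi=0$ and may let $\sigma_j\to0$. The functions in Eq.~(\ref{eq:e}) must then vanish at the data points, which we take to be distinct. Let $g$ be the Green function of $X$. Applying the Lindel\"of principle to $h^\flat$ gives, on $Y$,
\begin{equation}
e_a(p)\le C\exp\Bigl[-\sum_{a_j=a}g(p,p_j)\Bigr].
\end{equation}
Since $g\ge c$ on $Y\times E$, convergence is geometric for any points and on every sheet. This includes poles which, like $N(1535)$, are hidden behind other singularities.

Where regularization does converge, it gains a factor $|\mu-x|/R$ per derivative, with $R$ the distance from $x$ to the next singularity. If the disc of radius $R$ around $x$ lies in $X$, then $e^{-g(\mu,x)}\le|\mu-x|/R$ by the monotonicity of the Green function. The inequality is strict unless that disc is all of $X$. The pole plot then gains more from each point near $x$ than regularization gains from each derivative.

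Now let each process be measured at $J$ equally spaced energies of a segment $E_a$, which may cross thresholds. Let the common error bar $\sigma$ be bounded below by a fixed number, and let $\epsilon=\sigma/\sqrt J$ be small. Denote by $\omega_a$ the harmonic function on $X\setminus E_a$ that equals one on $E_a$ and tends to zero as $|w|\to1$.

The variation of $|h|^2$ along $E_a$ is at most $C\|h\|^2$. Its mean over the data points thus differs from its mean over $E_a$ by at most $C\|h\|^2/J$. Up to constant factors, the constraint in Eq.~(\ref{eq:e}) becomes
\begin{equation}\label{eq:cont}
\|h\|^2+\epsilon^{-2}\int_{E_a}|h|^2dx\le1 .
\end{equation}

Let $\nu(x)$ be the density of harmonic measure on $E_a$, seen from $p\notin E_a$. It has at worst integrable power singularities, at the ends of the segment and at the thresholds, so $\int\nu\ln\nu\,dx$ is finite. The function $\ln|h^\flat|$ is subharmonic and nonpositive. With Jensen's inequality,
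\begin{align}
\ln|h^\flat(p)|^2&\le\int_{E_a}\nu\ln|h|^2dx\nonumber\\
&\le\omega_a(p)\ln\frac{\epsilon^2}{\omega_a(p)}+\int_{E_a}\nu\ln\nu\,dx .
\end{align}
Thus $e_a(p)\le C\epsilon^{\omega_a(p)}$. By Harnack's inequality, this holds uniformly on compact sets disjoint from $E_a$.

For the reverse bound we adapt the construction of Faber polynomials, with a correction of periods in the manner of Widom \cite{Wid69}. Let $\tilde\omega_a$ be the conjugate of $\omega_a$. Its period around $E_a$ is nonzero, so we can choose $\Lambda=\ln(1/\epsilon)+O(1)$ such that $\exp[-\Lambda(\omega_a+i\tilde\omega_a)]$ is single valued around $E_a$. Its remaining phase changes belong to the finitely many independent cycles of $X$.

By the Behnke--Stein theorem, an open Riemann surface carries a holomorphic differential with any prescribed periods \cite{For81}. Fix such differentials on a slightly larger surface, dual to a basis of cycles. A combination of their integrals, with imaginary coefficients of modulus at most $2\pi$, cancels the phase changes and has a bounded real part on $X$. Adding it to the exponent gives a single-valued analytic function $\Phi$ on $X\setminus E_a$ with
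$c\,\epsilon^{\omega_a}\le|\Phi|\le C\epsilon^{\omega_a}$. Set
\begin{equation}
h(p)=\frac1{2\pi i}\oint\Phi(q)\,\varphi(p,q)\,dw(q),
\end{equation}
where the contour lies over a circle close to $|w|=1$ and includes all sheets. This function is analytic on $X$.

Contracting the contour shows that $h-\Phi$ is the Cauchy integral of the jump of $\Phi$ across $E_a$, and this jump is at most $C\epsilon$. Hence $|h-\Phi|\le C\epsilon$ away from $E_a$, which gives $\|h\|\le C$ and $|h(\mu)|\ge c\,\epsilon^{\omega_a(\mu)}$. In local coordinates $E_a$ is a piecewise analytic arc with right angles at the thresholds. The Cauchy integral is bounded in $L^2$ on such an arc \cite{Coi82}, so $\int_{E_a}|h|^2dx\le C\epsilon^2$. A constant multiple of $h$ satisfies Eq.~(\ref{eq:cont}), and $e_a(\mu)\ge c\,\epsilon^{\omega_a(\mu)}$ follows.

Finally we check the condition in (C). The maximum principle, applied over a circle enclosing $Y$ and $E$, gives $\tau\le C\epsilon^\gamma$ for some $\gamma>0$. Let $r=\max_E|w|<1$. In the basis $\kappa_Aw^i$, the diagonal elements of $B_a(1+B_a)^{-1}$ are at most $\min(1,r^{2i}/\epsilon^2)$. Their sum over the basis and over $a$ is $d-1$. Thus $d\le C\ln(1/\epsilon)$ and $d\tau\to0$.

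\textbf{(E)} \emph{For equally spaced data with independent Gaussian errors, the best attainable error of a pole $\mu$ not lying at a threshold is of exact order}
\begin{equation}
\Bigl(\frac\sigma{\sqrt J}\Bigr)^{\omega},\qquad\omega=\max_a\,\omega_a(\mu),
\end{equation}
\emph{where $a$ runs over the processes in which the pole appears. The two-pass pole plot attains it with no logarithmic loss.}

\paragraph*{Conclusions.}
The pole plot, Eq.~(\ref{eq:closed}), extends regularization from the nearest pole of an exact amplitude to all poles, on all sheets, of amplitudes known with errors. It needs no derivatives, no background model and no pole count. For sufficiently accurate data it misses no pole in the chosen region and invents none. Its error is of the order of $e_a(\mu)$, which can be computed from the energies and error bars before any measurement is made.

The domain $\Omega$ and the branch points inside it must be supplied. Optimality refers to pole positions, holds up to a factor that depends on the amplitude, and concerns the class (\ref{eq:class}). Further information, such as unitarity or a larger domain of analyticity, may allow a better rate. The accuracy needed to detect a pole also depends on the amplitude, as it must, since an arbitrarily weak pole can hide in any finite errors. All results here are analytical, and the method has not yet been applied to data. The $S_{11}$ wave near the $\eta N$ threshold is a natural first case.

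\end{document}
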